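\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Lb}{[\dot b]_\infty}
\newcommand{\Lf}{[\dot f]_\infty}
\newcommand{\HGL}{(\mathcal H_{GL})}
\newcommand{\HC}{(\mathcal H_{C})}
\newcommand{\HB}{(\mathcal H_{B})}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp concentration bounds for the multilevel Euler method]{Sharp concentration bounds for the multilevel Monte Carlo Euler method applied to SDEs with Lipschitz coefficients}
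\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the tails of the multilevel Monte Carlo Euler estimator when the coefficients and the test function are only Lipschitz continuous. For a constant, possibly degenerate, diffusion coefficient, we prove a Gaussian concentration inequality with explicit constants which holds for every deviation. This removes both the threshold and the smoothness assumptions from a theorem of Jourdain and Kebaier. The main step shows that the Euler scheme has strong order one, in a sub-Gaussian norm, for every Lipschitz drift. For a bounded non-constant diffusion coefficient, a threshold cannot be avoided. With the usual parameters for precision $\varepsilon$, we determine the worst-case tail up to constants in the exponent: it is Gaussian for deviations up to the order $\varepsilon\ln^2(1/\varepsilon)$, and no further.
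\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the probability that the multilevel Monte Carlo (MLMC) estimator of Giles \cite{Gil} misses its target $\E[f(X_T)]$ by more than a prescribed amount. Here $T\in(0,\infty)$, the function $f:\R^d\to\R$ has Lipschitz constant $\Lf$, and $X$ solves
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sigma(X_t)dW_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $W$ is a $q$-dimensional Brownian motion. We always assume that
$$
|b(x)-b(y)|\le \Lb|x-y|\quad\mbox{for all }x,y\in\R^d,\leqno\HGL
$$
and we consider two classes of diffusion coefficients, neither of which requires ellipticity:
$$
\sigma\mbox{ is equal to a constant matrix }\Sigma\in\R^{d\times q},\leqno\HC
$$
$$
\sigma:\R^d\to\R^{d\times q}\mbox{ is bounded and Lipschitz continuous}.\leqno\HB
$$
The Euler scheme with $n$ steps is
$$
dX^n_t=b(X^n_{\eta_n(t)})dt+\sigma(X^n_{\eta_n(t)})dW_t,\qquad X^n_0=x_0,\qquad \eta_n(t)=\Big\lfloor\frac{nt}T\Big\rfloor\frac Tn .
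$$
Fix an integer $m\ge2$ and set $Y_0=f(X^1_T)$ and $Y_\ell=f(X^{m^\ell}_T)-f(X^{m^{\ell-1}}_T)$ for $\ell\ge1$. Given positive integers $L,N_0,\dots,N_L$, the MLMC estimator is
\begin{equation}\label{mlmc}
\hat Q=\sum_{\ell=0}^L\frac1{N_\ell}\sum_{k=1}^{N_\ell}Y_{\ell,k},
\end{equation}
where the $Y_{\ell,k}$ are copies of $Y_\ell$ built from independent Brownian motions. Its expectation is $\E[f(X^{m^L}_T)]$ and its cost is of order $\sum_\ell m^\ell N_\ell$.

A central limit theorem for \eqref{mlmc} is due to Ben Alaya and Kebaier \cite{BenKeb}, and Gaussian concentration for the single-level method to Frikha and Menozzi \cite{FriMen}. The closest work to ours is that of Jourdain and Kebaier \cite{JK}. They take $\sigma=I_d$, a $C^3$ drift with bounds on its derivatives, and a test function such that $f$ and $\nabla f$ are Lipschitz. For the estimator $\hat Q_\varepsilon$ with root mean square error $\varepsilon$ and cost $\mathcal O(\varepsilon^{-2})$, they prove
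\begin{equation}\label{JKbound}
\PP\big(|\hat Q_\varepsilon-\E f(X_T)|\ge\alpha\big)\le Ce^{-c\alpha^2/\varepsilon^2}\qquad\mbox{for }\alpha\le c\,\varepsilon^{2/3}.
\end{equation}
By adding samples on the fine levels, they reach deviations of order $(\ln(1/\varepsilon))^{-\beta}$ with $\beta>1$. Beyond these thresholds their bound is only exponential in $\alpha$. We know of no later improvement. Three questions remain: whether the threshold is needed, whether the smoothness is needed, and what happens when $\sigma$ is not constant. We answer all three.

In Section \ref{sec:strong}, we state that under $\HGL$ and $\HC$ the strong error is sub-Gaussian of order $1/n$. Order one is classical for smooth drifts. For a Lipschitz drift and nondegenerate additive noise, the best rate we found in the literature is $n^{-1+\theta}$ in $L^p$, for every $\theta>0$. It is due to Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} for bounded drifts, and to Moritoki and Taguchi \cite{MorTag} and Moritoki \cite{Mor} for unbounded ones. Related first-order estimates without second derivatives are those of Altmeyer \cite{Alt}, for Riemann sums of occupation functionals in $L^2$, and of Pedrotti and Whalley \cite{PedWha}, for the stationary Wasserstein bias of the Langevin algorithm with a strongly convex potential.

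Section \ref{sec:conc} contains our main result, Theorem \ref{thm:main}. It implies that, under $\HGL$ and $\HC$ alone and for every Lipschitz $f$,
\begin{equation}\label{allrange}
\forall\alpha\ge0,\qquad \PP\big(|\hat Q_\varepsilon-\E f(X_T)|\ge\alpha\big)\le 2e^{-\alpha^2/(c_3\varepsilon^2)},
\end{equation}
with an explicit constant $c_3$. When $\Sigma=I_d$, our bound on the variance of each level has the optimal dependence on $d$. For $\varepsilon\ll\alpha\ll1$ we also identify the exact exponent. The passage from the strong error to \eqref{allrange} is elementary and replaces the Malliavin estimates of \cite{JK}. For smooth drifts it could already be applied to \cite[Theorem 3.1]{JK}, so the work lies in dispensing with smoothness.

We then turn to $\HB$, where \eqref{allrange} is false. With the parameters of \cite{Gil}, for which $L$ is of order $\ln(1/\varepsilon)$, we show that the worst-case value of $-\ln\PP(|\hat Q-\E\hat Q|\ge\alpha)$ is of order
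$$
\min\Big\{\frac{\alpha^2}{\varepsilon^2},\ \frac{\alpha L(L+\alpha)}{\varepsilon}\Big\}\qquad\mbox{for all }\alpha\ge\varepsilon .
$$
The worst case occurs for a smooth equation whose solution is a planar Brownian motion. A nonlinear function of the same samples restores Gaussian tails.

The strong error estimate is proved in Section \ref{sec:proofstrong} by two arguments. The first uses a martingale approximation through a Poisson equation, a device which goes back to Gordin \cite{Gor}; see \cite{XinZha} for a recent use in Langevin sampling. The new point is that the relevant discrete equation has a solution whose Lipschitz constant is $\mathcal O(1/n)$. The second gives the sharp dependence on $d$. It uses the forward-backward decomposition of Lyons and Zheng \cite{LyoZhe} and of F\"ollmer, Protter and Shiryaev \cite{FPS}, in the way Shaposhnikov \cite{Sha} used it to prove Davie's estimate. Section \ref{sec:proofmult} treats non-constant $\sigma$, and two standard lemmas are proved in the appendix.

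\subsection*{Notations}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the associated operator norm.
\item For $g:\R^d\to\R^d$, $\nabla g$ is the Jacobian matrix and $\Delta g$ the coordinatewise Laplacian.
\item $\|Z\|_p$ is the $L^p$ norm of a random variable $Z$. For $r\ge1$, we use the Orlicz norm
$$\|Z\|_{(r)}=\inf\big\{s>0:\ \E\big[e^{r|Z|^2/s^2}\big]\le e^r\big\}.$$
The norm of a constant is its modulus. By Jensen's inequality, $\|Z\|_2\le\|Z\|_{(1)}\le\|Z\|_{(r)}$. Moreover $\|Z\|_p\le C\sqrt p\,\|Z\|_{(1)}$ for $p\ge1$, with a universal $C$.
\item $c$ and $C$ are positive constants which may change from line to line. They never depend on $n,\ell,p,L,(N_\ell),\varepsilon$ or $\alpha$. We write $x\asymp y$ when $cy\le x\le Cy$.
\end{itemize}

\section{Non-asymptotic strong error for a Lipschitz drift}\label{sec:strong}

\subsection{Strong error analysis}
Under $\HC$, set
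\begin{equation}\label{defK}
K=\kappa\,\Lb T\,e^{3\Lb T}\Big(T|b(x_0)|+3\|\Sigma\|\sqrt{qT}\Big),\qquad
\kappa=\begin{cases}10&\mbox{if }q=d\mbox{ and }\Sigma=I_d,\\ 8+3\sqrt q&\mbox{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:strong}
Assume $\HGL$ and $\HC$. Then, for all $n\ge1$,
$$\Big\|\sup_{t\le T}|X_t-X^n_t|\Big\|_{(q)}\le\frac Kn .$$
In particular, for all $x\ge0$, $\ \PP\big(\sup_{t\le T}|X_t-X^n_t|>\frac Kn\sqrt{1+x/q}\,\big)\le e^{-x}$.
\end{theorem}

The proof is given in Section \ref{sec:proofstrong}. For $\Sigma=I_d$ the bound is of order $(|b(x_0)|+\sqrt d)/n$, and Remark \ref{rem:opt} shows that $\sqrt d/n$ cannot be improved. We do not know whether the factor $\sqrt q$ in $\kappa$ is needed for a general matrix $\Sigma$.

\subsection{Choice of the MLMC parameters}
Theorem \ref{thm:strong} and the triangle inequality give
\begin{equation}\label{levels}
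|\E\hat Q-\E f(X_T)|\le\frac{\Lf K}{m^L},\qquad \|Y_\ell\|_{(1)}\le\frac{\Lf K(m+1)}{m^\ell}\quad(\ell\ge1).
\end{equation}
These are the orders known for smooth drifts, so the usual parameters remain appropriate. For $\varepsilon\in(0,1)$, we denote by $\hat Q_\varepsilon$ any estimator \eqref{mlmc} such that
\begin{equation}\label{param}
m^{-L}\le A\varepsilon,\qquad N_0\le A\varepsilon^{-2},\qquad N_\ell\ge A^{-1}\varepsilon^{-2}m^{-3\ell/2}\quad(0\le\ell\le L),
\end{equation}
where $A\ge1$ does not depend on $\varepsilon$. One example is $L=\lceil\log_m(1/\varepsilon)\rceil$ and $N_\ell=\lceil\varepsilon^{-2}m^{-3\ell/2}\rceil$, whose cost is $\mathcal O(\varepsilon^{-2})$. The optimized parameters of \cite{JK}, for which $m^{-L}\asymp\varepsilon^{4/3}$, are another.

\section{Concentration bounds for the multilevel estimator}\label{sec:conc}

\subsection{Moment generating function for a constant diffusion coefficient}

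\begin{theorem}\label{thm:main}
Assume $\HGL$ and $\HC$, let $f$ be Lipschitz continuous, and set
$$v=\Lf^2\bigg(\frac{\|\Sigma\|^2T}{N_0}+5K^2(m+1)^2\sum_{\ell=1}^L\frac1{N_\ell\,m^{2\ell}}\bigg).$$
Then, for all $\lambda\in\R$ and all $\alpha\ge0$,
\begin{align}
\E\big[e^{\lambda(\hat Q-\E\hat Q)}\big]&\le e^{\lambda^2v/2},\label{mgf}\\
\PP\big(|\hat Q-\E f(X_T)|\ge\alpha\big)&\le2\exp\bigg(-\frac{(\alpha-\Lf Km^{-L})_+^2}{2v}\bigg).\label{tail}
\end{align}
\end{theorem}

\begin{proof}
Let $\Lambda_\ell(\lambda)=\ln\E[e^{\lambda(Y_\ell-\E Y_\ell)}]$. By independence,
\begin{equation}\label{indep}
\ln\E\big[e^{\lambda(\hat Q-\E\hat Q)}\big]=\sum_{\ell=0}^LN_\ell\,\Lambda_\ell(\lambda/N_\ell).
\end{equation}
The variable $Y_0=f(x_0+Tb(x_0)+\Sigma W_T)$ is a function of a standard Gaussian vector with Lipschitz constant $\Lf\|\Sigma\|\sqrt T$. Gaussian concentration (see \cite[Chapter 5]{BGL}) gives $\Lambda_0(\lambda)\le\frac12\lambda^2\Lf^2\|\Sigma\|^2T$. For $\ell\ge1$, \eqref{levels} and Lemma \ref{lem:subg} give
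\begin{equation}\label{levelmgf}
\Lambda_\ell(\lambda)\le\tfrac52\lambda^2\Lf^2K^2(m+1)^2m^{-2\ell}\qquad\mbox{for all }\lambda\in\R.
\end{equation}
This proves \eqref{mgf}. Chernoff's bound and the bias estimate in \eqref{levels} yield \eqref{tail}.
\end{proof}

\begin{remark}\label{rem:opt}
If $b=0$, $\Sigma=I_d$ and $f$ is linear, then \eqref{mgf} is an equality. For $\Sigma=I_d$ and $b(x_0)=0$, the bound \eqref{levelmgf} is proportional to $d\,m^{-2\ell}$, and this order is attained by the true variance.

Indeed, take $b(x)=-x$, $x_0=0$ and $T=1$. The coordinates of $(X^n_1,X^{mn}_1)$ form i.i.d.\ centered Gaussian pairs, and each coordinate of $X^n_1$ has variance
$$\frac{1-(1-1/n)^{2n}}{2-1/n}=\frac{1-e^{-2}}2+\frac{1+e^{-2}}{4n}+\mathcal O(n^{-2}).$$
Gaussian regression gives $n(X^{mn}_1-X^n_1)=\beta_nX^{mn}_1+\tau_nG$, where $G$ is an independent standard Gaussian vector and the scalars $\beta_n,\tau_n$ do not depend on $d$. The sequence $\tau_n$ is bounded and, by the expansion above, $\beta_n\to\beta\ne0$. Let $r$ be the median of $|X_1|$, which is of order $\sqrt d$, and let $f(x)=\big||x|-r\big|$. The variable $\nabla f(X_1)\cdot X_1$ is at least $r$ with probability $1/2$ and is nonpositive otherwise. Hence
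$$\liminf_{n\to\infty}n^2\Var\big[f(X^{mn}_1)-f(X^n_1)\big]\ge\beta^2\Var\big[\nabla f(X_1)\cdot X_1\big]\ge\beta^2r^2/4 .$$
\end{remark}

\subsection{Concentration bounds and Orlicz norm at precision $\varepsilon$}
Under \eqref{param}, we have $v\le c_1\varepsilon^2$ and the bias is at most $c_2\varepsilon$, where
$$c_1=A\Lf^2\Big(\|\Sigma\|^2T+\frac{5K^2(m+1)^2}{\sqrt m-1}\Big),\qquad c_2=A\Lf K .$$

\begin{corollary}\label{cor:eps}
Under the assumptions of Theorem \ref{thm:main}, inequality \eqref{allrange} holds for all $\varepsilon\in(0,1)$ with $c_3=\max(8c_1,6c_2^2)$. Moreover $\|\hat Q_\varepsilon-\E f(X_T)\|_{(1)}\le\sqrt{3c_3}\,\varepsilon$.
\end{corollary}

\begin{proof}
For $\alpha\ge2c_2\varepsilon$, apply \eqref{tail}. For smaller $\alpha$, the right-hand side of \eqref{allrange} is at least $2e^{-2/3}>1$. Integrating \eqref{allrange} gives $\E\exp\big(|\hat Q_\varepsilon-\E f(X_T)|^2/(3c_3\varepsilon^2)\big)\le2$.
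\end{proof}

For all deviations which tend to zero more slowly than $\varepsilon$, the exponent is given by the true variance.

\begin{corollary}\label{cor:exact}
Under the assumptions of Theorem \ref{thm:main}, suppose that $\Var Y_0>0$. If $\alpha_\varepsilon\to0$ and $\alpha_\varepsilon/\varepsilon\to\infty$ as $\varepsilon\to0$, then
$$\ln\PP\big(|\hat Q_\varepsilon-\E f(X_T)|\ge\alpha_\varepsilon\big)\sim-\frac{\alpha_\varepsilon^2}{2\Var\hat Q_\varepsilon}.$$
\end{corollary}

\begin{proof}
By \eqref{param} and \eqref{mgf}, $\Var\hat Q_\varepsilon\asymp\varepsilon^2$, so that $a_\varepsilon:=\alpha_\varepsilon^2/\Var\hat Q_\varepsilon\to\infty$. Fix $\theta\in\R$ and let $\lambda=\theta a_\varepsilon/\alpha_\varepsilon$. For each fixed $\ell$ we have $\lambda/N_\ell=\mathcal O(\alpha_\varepsilon)\to0$, whence
$$N_\ell\Lambda_\ell(\lambda/N_\ell)=\frac{\lambda^2\Var Y_\ell}{2N_\ell}+o(\lambda^2\varepsilon^2).$$
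By \eqref{levels} and \eqref{levelmgf}, the levels $\ell>\ell_0$ contribute at most $C\lambda^2\varepsilon^2m^{-\ell_0/2}$ to \eqref{indep} and to $\lambda^2\Var\hat Q_\varepsilon$. Letting $\varepsilon\to0$ and then $\ell_0\to\infty$, we see that \eqref{indep} divided by $a_\varepsilon$ tends to $\theta^2/2$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DemZei}, $(\hat Q_\varepsilon-\E\hat Q_\varepsilon)/\alpha_\varepsilon$ satisfies a large deviation principle with speed $a_\varepsilon$ and rate $x^2/2$. The bias is $o(\alpha_\varepsilon)$ and does not affect the conclusion.
\end{proof}

\subsection{Non-constant diffusion coefficient}
Under $\HB$ the variance of $Y_\ell$ is in general of order $m^{-\ell}$, and the bias depends on the smoothness of the data. We therefore state the results for the statistical error $\hat Q-\E\hat Q$. Set
$$v_1=\sum_{\ell=0}^L\frac{1}{N_\ell\,m^{\ell}},\qquad v_0=\sum_{\ell=0}^L\frac1{N_\ell},\qquad \nu=\min_{1\le\ell\le L}\ell N_\ell .$$
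The lower bound is obtained for the model $d=2$, $q=4$, $T=1$, $x_0=0$, $b=0$,
\begin{equation}\label{example}
\sigma(x)=\begin{pmatrix}\cos x_1&\sin x_1&0&0\\0&0&\cos x_1&\sin x_1\end{pmatrix},\qquad f(x)=x_2 .
\end{equation}
Its first coordinate is the classical Brownian flow on the circle. Since $\sigma\sigma^\top=I_2$, the solution and all its Euler schemes are planar Brownian motions. In particular $\E\hat Q=\E f(X_T)=0$.

\begin{theorem}\label{thm:mult}
\begin{enumerate}
\item Assume $\HGL$ and $\HB$, and let $f$ be Lipschitz continuous. Then, for all $\alpha\ge0$,
$$\PP\big(|\hat Q-\E\hat Q|\ge\alpha\big)\le2\exp\Big(-c\min\Big\{\frac{\alpha^2}{v_1},\ \alpha\nu+\frac{\alpha^2}{v_0}\Big\}\Big).$$
\item For the model \eqref{example}, for all $\alpha\ge0$ and all $\ell\in\{1,\dots,L\}$,
$$\PP\big(|\hat Q|\ge\alpha\big)\ge c\exp\Big(-C\min\Big\{\frac{\alpha^2}{v_1},\ \ell^2+\alpha\ell N_\ell+\alpha^2N_\ell\Big\}\Big).$$
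\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proofmult}. The two bounds match for the parameters of \cite{Gil},
\begin{equation}\label{giles}
L=\lceil\log_m(1/\varepsilon)\rceil,\qquad N_\ell=\lceil L\varepsilon^{-2}m^{-\ell}\rceil,\qquad\varepsilon\in(0,1).
\end{equation}
These cost $\mathcal O(\varepsilon^{-2}L^2)$ and give a bias $\mathcal O(\varepsilon)$ whenever the weak error has order one, as it does for smooth data \cite{TalTub}.

\begin{corollary}\label{cor:mult}
Choose the parameters \eqref{giles} and set $I_\varepsilon(\alpha)=\min\{\alpha^2/\varepsilon^2,\ \alpha L(L+\alpha)/\varepsilon\}$. Under $\HGL$ and $\HB$, for every Lipschitz $f$ and all $\alpha\ge0$,
$$\PP\big(|\hat Q-\E\hat Q|\ge\alpha\big)\le2e^{-cI_\varepsilon(\alpha)} .$$
For the model \eqref{example}, this probability is at least $ce^{-CI_\varepsilon(\alpha)}$ for all $\alpha\ge0$.
\end{corollary}

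\begin{proof}
We have $v_1\asymp\varepsilon^2$, $v_0\asymp\varepsilon/L$, $N_L\asymp L/\varepsilon$ and $\nu\asymp L^2/\varepsilon$. This gives the upper bound. For the lower bound take $\ell=L$. If $\alpha\ge\varepsilon$, the term $L^2$ is at most $\alpha L^2/\varepsilon$. If $\alpha<\varepsilon$, then $\alpha^2/v_1\le C$.
\end{proof}

Thus a Gaussian bound holds for $\alpha\le\varepsilon L^2$. For the model \eqref{example} it fails along any deviations such that $\alpha/(\varepsilon L^2)\to\infty$, because $I_\varepsilon(\alpha)=o(\alpha^2/\varepsilon^2)$ there.

No other allocation of the samples repairs this at multilevel cost. If \eqref{allrange} holds for the model \eqref{example}, letting $\alpha\to\infty$ in Theorem \ref{thm:mult}(2) forces $N_L\ge c\varepsilon^{-2}$. The cost is then at least $c\varepsilon^{-2}m^L$, which is that of the single-level method.

The obstruction comes from averaging linearly. To see this, we combine the truncation of Catoni \cite{Cat} with the intersection of confidence intervals used by Devroye, Lerasle, Lugosi and Oliveira \cite{DLLO}. Let $(Z_i)$ enumerate the variables $(Y_{0,k}-f(x_0))/N_0$ and $Y_{\ell,k}/N_\ell$, $\ell\ge1$. Suppose that a number $s>0$ with $\sum_i\E Z_i^2\le s^2$ is known. Under \eqref{giles}, Lemma \ref{lem:moments} allows $s=C\varepsilon$. For integers $j\ge1$, put
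$$\psi(y)={\rm sgn}(y)\ln\Big(1+|y|+\frac{y^2}2\Big),\quad Q_j=f(x_0)+\frac sj\sum_i\psi\Big(\frac{jZ_i}s\Big),\quad J_j=[Q_j-2js,\,Q_j+2js].$$
Since $|\psi(y)|\le|y|$, the sequence $(Q_j)$ is bounded, so $\bigcap_{k\ge j}J_k$ is nonempty for large $j$. Let $\tilde Q$ be the midpoint of the first nonempty intersection.

\begin{prop}\label{prop:robust}
For all $\alpha\ge0$, $\ \PP(|\tilde Q-\E\hat Q|>\alpha)\le3e^{-\alpha^2/(43s^2)}$.
\end{prop}

\begin{proof}
From $e^{\pm\psi(y)}\le1\pm y+y^2/2$ and independence, $\E[e^{\pm j(Q_j-\E\hat Q)/s}]\le e^{j^2/2}$. Hence $\PP(\E\hat Q\notin J_j)\le2e^{-3j^2/2}$. If $\E\hat Q\in\bigcap_{k\ge j}J_k$, then $\tilde Q\in J_j$ and $|\tilde Q-\E\hat Q|\le4js$. Therefore $\PP(|\tilde Q-\E\hat Q|>4js)\le3e^{-3j^2/2}$. For $\alpha\ge4s$, take $j=\lfloor\alpha/(4s)\rfloor\ge\alpha/(8s)$. For $\alpha<4s$ the claimed bound exceeds $1$.
\end{proof}

\section{Error expansion and proof of Theorem \ref{thm:strong}}\label{sec:proofstrong}

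\subsection{Reduction to a quadrature error}
We may assume $\Lb>0$. Let $h=T/n$, $t_k=kh$, and
$$S=\|\Sigma\|\sqrt{qT},\qquad b^\star=T\sup_{t\le T}|b(X_t)|,\qquad \Gamma=e^{2\Lb T}\big(T|b(x_0)|+3S\big).$$
Gronwall's lemma, applied to $|b(X_t)|\le|b(x_0)|+\Lb|\Sigma W_t|+\Lb\int_0^t|b(X_s)|ds$, gives
\begin{equation}\label{growth}
|b(X_t)|\le e^{\Lb T}\Big(|b(x_0)|+\Lb\sup_{s\le t}|\Sigma W_s|\Big).
\end{equation}
By Lemma \ref{lem:mart}, $\|\sup_{t\le T}|\Sigma W_t|\|_{(q)}\le3S$. Since $1+xe^x\le e^{2x}$ for $x\ge0$, we obtain
\begin{equation}\label{apriori}
\Big\|\sup_{t\le T}|X_t-x_0|\Big\|_{(q)}\le\|b^\star\|_{(q)}+3S\le\Gamma .
\end{equation}
For $g:\R^d\to\R^d$, define
$$V_t(g)=\int_0^t\big(g(X_s)-g(X_{\eta_n(s)})\big)ds,\qquad V^\star(g)=\max_{k\le n}|V_{t_k}(g)| .$$
We have $X_t-X^n_t=V_t(b)+\int_0^t\big(b(X_{\eta_n(s)})-b(X^n_{\eta_n(s)})\big)ds$. Another application of Gronwall's lemma yields
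$$\sup_{t\le T}|X_t-X^n_t|\le e^{\Lb T}\sup_{t\le T}|V_t(b)|\le e^{\Lb T}\Big(V^\star(b)+2h\Lb\sup_{t\le T}|X_t-x_0|\Big).$$
As $K/n=\kappa h\Lb e^{\Lb T}\Gamma$, it is enough to prove
\begin{equation}\label{goal}
\|V^\star(g)\|_{(q)}\le(\kappa-2)\,h\Lb\Gamma
\end{equation}
for $g=b$. The mollifications of $b$ converge uniformly to $b$. It therefore suffices to prove \eqref{goal} for every smooth $g$ with $\|\nabla g\|\le\Lb$, the process $X$ being unchanged. We fix such a $g$ and drop it from the notation.

\subsection{General matrix $\Sigma$: a discrete Poisson equation}
Let $p_s$ be the density of $W_s$ and $P_s\phi(x)=\int_{\R^q}\phi(x+\Sigma y)p_s(y)dy$, with $P_0\phi=\phi$.

\begin{lemma}\label{lem:poisson}
Let $\kappa_0=\frac52+2\sqrt{q/3}$. There is a $C^1$ function $u:\R^d\to\R^d$ such that
\begin{equation}\label{poisson}
u-P_hu=\int_0^h(P_sg-g)\,ds\qquad\mbox{and}\qquad\|\nabla u\|\le\kappa_0h\Lb .
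\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$, consider the error of the trapezoidal rule,
$$R_j=\int_{jh}^{(j+1)h}P_s\,ds-\frac h2\big(P_{jh}+P_{(j+1)h}\big).$$
Then $P_hR_j=R_{j+1}$, and $R_j\phi(x)=\int\phi(x+\Sigma y)\mu_j(dy)$ for a signed measure $\mu_j$ of total variation $\|\mu_j\|\le2h$. We use dots for time derivatives. For $j\ge1$, $\mu_j$ has the density
$$-\frac12\int_0^hs(h-s)\,\ddot p_{jh+s}\,ds .$$
We have $\|\dot p_s\|_{L^1}=\E\big||W_1|^2-q\big|/(2s)\le\sqrt{q/2}/s$. The semigroup property gives $\ddot p_s=\dot p_{s/2}*\dot p_{s/2}$, so $\|\ddot p_s\|_{L^1}\le2q/s^2$. Thus $\|\mu_j\|\le hq/(6j^2)$, and
\begin{equation}\label{tv}
\sum_{j\ge0}\|\mu_j\|\le h\Big(2+\int_0^\infty\min\Big(2,\frac q{6x^2}\Big)dx\Big)=h\big(2+2\sqrt{q/3}\big).
\end{equation}
Differentiating $P_sg(x)=\E[g(x+\sqrt s\,\Sigma W_1)]$ gives $\|\dot P_sg\|_\infty\le Cs^{-1/2}$. Hence $\|\ddot P_sg\|_\infty\le\|\dot p_{s/2}\|_{L^1}\|\dot P_{s/2}g\|_\infty\le Cs^{-3/2}$, and the series $w=\sum_{j\ge0}R_jg$ converges uniformly. By \eqref{tv}, so does the series of the gradients $R_j\nabla g$, and $\|\nabla w\|\le(2+2\sqrt{q/3})h\Lb$. Finally $w-P_hw=R_0g$, so $u=w-\frac h2g$ satisfies \eqref{poisson}.
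\end{proof}

For $0\le k<n$ and $s\in[t_k,t_{k+1}]$, let $\bar X^k_s=X_{t_k}+\Sigma(W_s-W_{t_k})$, and set
$$\Theta_k=\int_{t_k}^{t_{k+1}}\big(g(\bar X^k_s)-g(X_{t_k})\big)ds+u(\bar X^k_{t_{k+1}})-u(X_{t_k}).$$
By \eqref{poisson}, $\E[\Theta_k|\F_{t_k}]=0$. For a $C^1$ function $\phi$ with bounded gradient, we have the martingale representation
$$\phi(\bar X^k_s)=P_{s-t_k}\phi(X_{t_k})+\int_{t_k}^sP_{s-r}\nabla\phi(\bar X^k_r)\,\Sigma\,dW_r .$$
Applying it to $g$ and $u$ and using Fubini's theorem, we find $\Theta_k=\int_{t_k}^{t_{k+1}}H_r\,dW_r$ with
$$H_r=\Big(\int_r^{t_{k+1}}P_{s-r}\nabla g\,ds+P_{t_{k+1}-r}\nabla u\Big)(\bar X^k_r)\,\Sigma,\qquad\|H_r\|\le(1+\kappa_0)h\Lb\|\Sigma\| .$$
On the other hand $|X_s-\bar X^k_s|\le b^\star/n$ on $[t_k,t_{k+1}]$, so that
$$\big|V_{t_{k+1}}-V_{t_k}+u(X_{t_{k+1}})-u(X_{t_k})-\Theta_k\big|\le(1+\kappa_0)h\Lb\,b^\star/n .$$
The values of $u$ telescope when we sum over $k$, which gives
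$$V^\star\le\sup_{t\le T}\Big|\int_0^tH_r\,dW_r\Big|+(1+\kappa_0)h\Lb\,b^\star+\kappa_0h\Lb\sup_{t\le T}|X_t-x_0| .$$
By Lemma \ref{lem:mart} and \eqref{apriori},
$$\|V^\star\|_{(q)}\le h\Lb\Big((1+\kappa_0)\big(3S+\|b^\star\|_{(q)}\big)+\kappa_0\Gamma\Big)\le(1+2\kappa_0)h\Lb\Gamma .$$
Since $1+2\kappa_0\le6+3\sqrt q$, this is \eqref{goal} with $\kappa=8+3\sqrt q$.

\subsection{The identity matrix: time reversal}
We now take $q=d$ and $\Sigma=I_d$, so that $S=\sqrt{dT}$.

\smallskip\noindent$\bullet$ {\bf Brownian paths.}
Let $B$ be a $d$-dimensional Brownian motion and $\xi=x_0+B$. Define $V^0_t$ and $V^{0,\star}$ like $V_t$ and $V^\star$, with $\xi$ in place of $X$. Let $\gamma(s)=t_{k+1}-s$ for $s\in(t_k,t_{k+1}]$, so that $0\le\gamma\le h$. Integration by parts on each step gives $V^0_{t_k}=\int_0^{t_k}\gamma(s)\,dg(\xi_s)$. By It\^o's formula,
\begin{equation}\label{forward}
V^0_{t_k}=M_{t_k}+\frac12\int_0^{t_k}\gamma(s)\Delta g(\xi_s)ds,\qquad M_t=\int_0^t\gamma(s)\nabla g(\xi_s)dB_s .
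\end{equation}
The process $\tilde B_r=B_{T-r}-B_T+\int_0^r\frac{B_{T-s}}{T-s}ds$, $r\in[0,T]$, is a Brownian motion in the filtration of $(B_{T-r})_{r\le T}$; see \cite{FPS}. Put $\hat\xi_r=\xi_{T-r}$. Integration by parts in reversed time gives $V^0_{t_k}=-\int_{T-t_k}^T\gamma(T-r)\,dg(\hat\xi_r)$. With $\tilde M_t=\int_0^t\gamma(T-r)\nabla g(\hat\xi_r)d\tilde B_r$, It\^o's formula now reads
\begin{equation}\label{backward}
V^0_{t_k}=\tilde M_{T-t_k}-\tilde M_T+\int_0^{t_k}\gamma(s)\nabla g(\xi_s)\frac{B_s}s\,ds-\frac12\int_0^{t_k}\gamma(s)\Delta g(\xi_s)ds .
\end{equation}
The Laplacians cancel in the sum of \eqref{forward} and \eqref{backward}. Therefore
$$2V^{0,\star}\le\sup_{t\le T}|M_t|+2\sup_{t\le T}|\tilde M_t|+h\Lb\int_0^T\frac{|B_s|}s\,ds .$$
Lemma \ref{lem:mart} applies to $M$ and $\tilde M$, and it also gives $\|B_s\|_{(d)}\le3\sqrt{ds}$. Hence $2\|V^{0,\star}\|_{(d)}\le(3+6+6)h\Lb S$. In particular,
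\begin{equation}\label{wiener}
\E\big[e^{(V^{0,\star})^2/\rho^2}\big]\le e^d,\qquad\mbox{where }\rho=8h\Lb\sqrt T .
\end{equation}

\smallskip\noindent$\bullet$ {\bf Adding the drift.}
Let $D=\int_0^T|b(X_t)|^2dt$ and $\mathcal E^\pm=\exp\big(\pm\int_0^Tb(X_t)\cdot dW_t-D/2\big)$. By \eqref{growth} and Bene\v s' criterion \cite[Corollary 3.5.16]{KarShr}, $\E[\mathcal E^\pm]=1$. By Girsanov's theorem, $X-x_0$ is a Brownian motion under $\mathcal E^-\cdot\PP$. Since $\mathcal E^+\mathcal E^-=e^{-D}$, the Cauchy--Schwarz inequality and \eqref{wiener} give
$$\E\exp\Big(\frac{(V^\star)^2-\rho^2D}{2\rho^2}\Big)\le\E^{1/2}\big[\mathcal E^-e^{(V^\star)^2/\rho^2}\big]\,\E^{1/2}\big[\mathcal E^+\big]\le e^{d/2}.$$

\smallskip\noindent$\bullet$ {\bf Conclusion.}
Let $\zeta=\big((V^\star)^2-\rho^2D\big)_+^{1/2}$. Then $\E[e^{\zeta^2/(2\rho^2)}]\le1+e^{d/2}\le e^d$, which means that $\|\zeta\|_{(d)}\le\rho\sqrt{2d}=8\sqrt2\,h\Lb S$. Moreover $V^\star\le\zeta+\rho\sqrt D\le\zeta+8h\Lb b^\star$. By \eqref{apriori},
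$$\|V^\star\|_{(d)}\le8h\Lb\big(\sqrt2\,S+\|b^\star\|_{(d)}\big)\le8h\Lb\Gamma .$$
This is \eqref{goal} with $\kappa=10$, and Theorem \ref{thm:strong} is proved.\qed

\section{Proof of Theorem \ref{thm:mult}}\label{sec:proofmult}

\subsection{The upper bound}
We assume $\HGL$ and $\HB$. The first lemma is the usual strong error estimate, with its dependence on $p$ made explicit.

\begin{lemma}\label{lem:moments}
For all $n\ge1$ and $p\ge2$,
$$\Big\|\sup_{t\le T}|X^n_t-x_0|\Big\|_{(1)}\le C\qquad\mbox{and}\qquad\|X_T-X^n_T\|_p\le e^{Cp}n^{-1/2}.$$
\end{lemma}

\begin{proof}
By Gronwall's lemma,
$$\sup_{t\le T}|X^n_t-x_0|\le e^{\Lb T}\Big(T|b(x_0)|+\sup_{t\le T}\Big|\int_0^t\sigma(X^n_{\eta_n(s)})dW_s\Big|\Big),$$
and Lemma \ref{lem:mart} gives the first bound. It follows that $r_t=|X^n_t-X^n_{\eta_n(t)}|$ satisfies $\|r_t\|_{(1)}\le Cn^{-1/2}$, hence $\|r_t\|_p\le C\sqrt{p/n}$. Let $U=X-X^n$. Since $|X_t-X^n_{\eta_n(t)}|\le|U_t|+r_t$, It\^o's formula gives
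$$\frac d{dt}\E|U_t|^p\le Cp\,\E\big[|U_t|^{p-1}(|U_t|+r_t)\big]+Cp^2\,\E\big[|U_t|^{p-2}(|U_t|+r_t)^2\big]\le Cp^2\,\E\big[|U_t|^p+r_t^p\big].$$
Thus $\E|U_T|^p\le e^{Cp^2}\sup_{t\le T}\E[r_t^p]$, which is the second bound.
\end{proof}

Recall that $\Lambda_\ell(\lambda)=\ln\E[e^{\lambda(Y_\ell-\E Y_\ell)}]$.

\begin{lemma}\label{lem:range}
For all $\ell\ge0$ and $\lambda\in\R$, $\Lambda_\ell(\lambda)\le C\lambda^2$. If $\ell\ge1$ and $|\lambda|\le c\ell$, then $\Lambda_\ell(\lambda)\le C\lambda^2m^{-\ell}$.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas \ref{lem:moments} and \ref{lem:subg}. Let $\ell\ge1$ and $Z=Y_\ell-\E Y_\ell$. By the first claim and Lemma \ref{lem:moments}, there is a constant $C_1$ such that
$$\E[e^{\mu|Z|}]\le2e^{C_1\mu^2}\quad(\mu\ge0),\qquad\|Z\|_p\le e^{C_1p}m^{-\ell/2}\quad(p\ge2).$$
From $e^x\le1+x+\frac{x^2}2e^{|x|}$ we get
$$\E[e^{\lambda Z}]\le1+\frac{\lambda^2}2\|Z\|_4^2\,\E^{1/2}\big[e^{2|\lambda Z|}\big].$$
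It remains to bound $\E[e^{2c\ell|Z|}]$ uniformly in $\ell$, for some $c>0$, and only large $\ell$ matter. Take $p=\ell\ln m/(8C_1)$. For $\ell$ so large that $p\ge2$ and $\ell\le m^{\ell/8}$, Markov's inequality gives
$$\PP(\ell|Z|>1)\le(\ell m^{-3\ell/8})^p\le m^{-\ell p/4}=e^{-c_0\ell^2},\qquad c_0=\frac{(\ln m)^2}{32C_1}.$$
By the Cauchy--Schwarz inequality, $\E[e^{2c\ell|Z|}]\le e^{2c}+\sqrt2\,e^{(8C_1c^2-c_0/2)\ell^2}$. This is bounded if $c^2\le c_0/(16C_1)$.
\end{proof}

By Lemma \ref{lem:range}, the quantity \eqref{indep} is at most $C\lambda^2v_1$ for $|\lambda|\le c\nu$, and at most $C\lambda^2v_0$ for all $\lambda$. Chernoff's bound gives the two estimates
$$2\exp\big(-c\min\{\alpha^2/v_1,\alpha\nu\}\big)\qquad\mbox{and}\qquad2\exp\big(-c\alpha^2/v_0\big)$$
for $\PP(|\hat Q-\E\hat Q|\ge\alpha)$. Their geometric mean proves Theorem \ref{thm:mult}(1).

\subsection{Separation of two coupled schemes}
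We now work with the model \eqref{example}. Fix $\ell\ge1$, and let $n=m^{\ell-1}$, $t_k=k/n$ and $\delta=m^{-\ell}$. Denote by $\xi^n$ the first coordinate of $X^n$, and let $U=\xi^{mn}-\xi^n$. This is a martingale, with
\begin{equation}\label{bracket}
d\langle U\rangle_s=(2-2\cos\phi_s)\,ds=4\sin^2(\phi_s/2)\,ds,\qquad\phi_s=\xi^{mn}_{\eta_{mn}(s)}-\xi^n_{\eta_n(s)} .
\end{equation}
Set $\Xi_\ell=\langle U\rangle_1\in[0,4]$. The processes $\xi^n$ and $\xi^{mn}$ are functions of $(W^1,W^2)$, while the second coordinates are driven by $(W^3,W^4)$. Conditionally on $(W^1,W^2)$, the variable $Y_\ell$ is therefore centered Gaussian with variance $\Xi_\ell$.

\begin{lemma}\label{lem:sep}
For all $\ell\ge1$,
$$\E[\Xi_\ell]\ge cm^{-\ell},\qquad\|\Xi_\ell\|_2\le Cm^{-\ell},\qquad\PP(\Xi_\ell\ge c)\ge e^{-C\ell^2}.$$
\end{lemma}

\begin{proof}
$\bullet$ {\bf Moments.} On $[t_k+\delta,t_k+2\delta)$, $\phi_s$ is the sum of $U_{t_k}$ and of an independent $\mathcal N(0,\delta)$ variable. Hence $\E[2-2\cos\phi_s]\ge2-2e^{-\delta/2}\ge\delta/2$ on this interval, and
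\begin{equation}\label{seed}
\E\big[\langle U\rangle_{t_{k+1}}-\langle U\rangle_{t_k}\big]\ge\delta^2/2 .
\end{equation}
Summing over $k$ gives the first bound. The second follows from $3\E[\Xi_\ell^2]=\E[Y_\ell^4]$ and Lemma \ref{lem:moments}.

\smallskip\noindent$\bullet$ {\bf A family of submartingales.}
For an even integer $p\ge2$, let
$$M^{(p)}_t=e^{p^2\langle U\rangle_t/8}\sin^p(U_t/2),\qquad G^{(p)}_t=e^{p^2\langle U\rangle_t/8}\sin^{p-2}(U_t/2).$$
The function $\chi(x)=\sin^p(x/2)$ satisfies $\chi''+\frac{p^2}4\chi=\frac{p(p-1)}4\sin^{p-2}(x/2)$. By It\^o's formula,
\begin{equation}\label{submart}
M^{(p)}_t-\frac{p(p-1)}8\int_0^tG^{(p)}_s\,d\langle U\rangle_s\quad\mbox{is a bounded martingale}.
\end{equation}
So $M^{(p)}$ is a nonnegative submartingale. The same holds for $G^{(p)}$, which is the product of $M^{(p-2)}$ and of a positive nondecreasing process, with $M^{(0)}=1$.

On $[t_k,t_k+\delta)$ we have $\phi_s=U_{t_k}$. By \eqref{bracket}, \eqref{submart} and the submartingale property of $G^{(p)}$,
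$$\E M^{(p)}_{t_{k+1}}\ge\E M^{(p)}_{t_k+\delta}\ge\E M^{(p)}_{t_k}+\frac{p(p-1)\delta}2\,\E\big[G^{(p)}_{t_k}\sin^2(U_{t_k}/2)\big]=\Big(1+\frac{p(p-1)\delta}2\Big)\E M^{(p)}_{t_k}.$$
To start the recursion, note that \eqref{submart} and \eqref{seed} give $\E M^{(2)}_{t_1}\ge\delta^2/8$. Since $M^{(p)}\ge(M^{(2)})^{p/2}$, Jensen's inequality gives $\E M^{(p)}_{t_1}\ge(\delta/3)^p$. If $n\ge2$ and $p^2\delta\le1$, we conclude that
\begin{equation}\label{expgrowth}
\E\big[e^{p^2\Xi_\ell/8}\big]\ge\E M^{(p)}_1\ge\Big(1+\frac{p(p-1)\delta}2\Big)^{n-1}\Big(\frac\delta3\Big)^p\ge\exp\Big(\frac{p^2}{16m}-p\ln\frac3\delta\Big).
\end{equation}
The last step uses $\ln(1+x)\ge x/2$ on $[0,1]$, $p-1\ge p/2$ and $(n-1)\delta\ge1/(2m)$.

\smallskip\noindent$\bullet$ {\bf Conclusion.}
Let $p$ be the smallest even integer not less than $32m\ln(3/\delta)$. Then $p\le C\ell$, and the conditions for \eqref{expgrowth} hold when $\ell$ is large. Since $\Xi_\ell\le4$,
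$$e^{p^2/(32m)}\le\E\big[e^{p^2\Xi_\ell/8}\big]\le e^{p^2/(64m)}+e^{p^2/2}\,\PP\Big(\Xi_\ell\ge\frac1{8m}\Big).$$
Thus $\PP(\Xi_\ell\ge1/(8m))\ge e^{-p^2/2}\ge e^{-C\ell^2}$. For the finitely many remaining values of $\ell$, we use $\E[\Xi_\ell]>0$ and adjust $c$ and $C$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:sep}, the schemes with $n$ and $mn$ steps end at a distance of order one with probability at least $e^{-C\ln^2n}$. For a scalar, uniformly elliptic equation with smooth bounded coefficients, driven by one Brownian motion, Jin \cite{Jin} shows that an error of order one has exponentially small probability in $n$. The use of several Brownian motions in \eqref{example} thus matters.
\end{remark}

\subsection{The lower bound}
Condition on the first two components of all the Brownian motions used in \eqref{mlmc}. Then $\hat Q$ is centered Gaussian with variance
$$\Xi=\frac1{N_0}+\sum_{\ell=1}^L\frac1{N_\ell^2}\sum_{k=1}^{N_\ell}\Xi_{\ell,k},$$
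where the $\Xi_{\ell,k}$ are independent copies of $\Xi_\ell$. A standard Gaussian variable $G$ satisfies $\PP(|G|\ge x)\ge\frac12e^{-x^2}$ for $x\ge0$. Therefore
\begin{equation}\label{condgauss}
\PP(|\hat Q|\ge\alpha)\ge\tfrac12\,\PP(\Xi\ge y)\,e^{-\alpha^2/y}\qquad\mbox{for all }y>0 .
\end{equation}
By Lemma \ref{lem:sep}, $\E[\Xi]\ge cv_1$ and $\|\Xi\|_2\le Cv_1$. The Paley--Zygmund inequality gives $\PP(\Xi\ge cv_1)\ge c$, and \eqref{condgauss} yields $\PP(|\hat Q|\ge\alpha)\ge ce^{-C\alpha^2/v_1}$.

Next, fix $\ell\in\{1,\dots,L\}$ and $\alpha>0$, and let $j=\min(N_\ell,\lceil\alpha N_\ell/\ell\rceil)$. By Lemma \ref{lem:sep}, the event that $\Xi_{\ell,k}\ge c$ for all $k\le j$ has probability at least $e^{-Cj\ell^2}$. On this event $\Xi\ge cj/N_\ell^2$. By \eqref{condgauss},
$$\PP(|\hat Q|\ge\alpha)\ge\tfrac12\exp\Big(-Cj\ell^2-C\frac{\alpha^2N_\ell^2}j\Big).$$
Finally $j\ell^2\le\ell^2+\alpha\ell N_\ell$ and $\alpha^2N_\ell^2/j\le\alpha^2N_\ell+\alpha\ell N_\ell$. The larger of our two lower bounds gives Theorem \ref{thm:mult}(2).\qed

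\appendix
\section{Two technical lemmas}
Both lemmas are standard; for the second one see for instance \cite[Section 2.5]{Ver}. We include proofs to fix the constants.

\begin{lemma}\label{lem:mart}
Let $W$ be a $q$-dimensional Brownian motion in some filtration, and let $H$ be a progressively measurable $\R^{d\times q}$-valued process with $\|H_t\|\le a$. Then $M_t=\int_0^tH_sdW_s$ satisfies
$$\Big\|\sup_{t\le T}|M_t|\Big\|_{(q)}\le3a\sqrt{qT}.$$
\end{lemma}

\begin{proof}
By homogeneity, take $a=1$. Let $\Phi_t=(T+t)^{-q/2}\exp\big(|M_t|^2/(2(T+t))\big)$. By It\^o's formula, the drift of $\Phi$ is
$$\Phi_t\bigg(\frac{\Tr(H_tH_t^\top)-q}{2(T+t)}+\frac{|H_t^\top M_t|^2-|M_t|^2}{2(T+t)^2}\bigg)\le0 .$$
So $\Phi$ is a positive supermartingale and $\E[e^{|M_T|^2/(4T)}]\le2^{q/2}$. Doob's $L^2$ inequality for the submartingale $e^{|M_t|^2/(8T)}$ gives $\E[e^{\sup_t|M_t|^2/(4T)}]\le4\cdot2^{q/2}\le e^{2q}$. By Jensen's inequality, $\E[e^{\sup_t|M_t|^2/(8T)}]\le e^q$, so the norm is at most $\sqrt{8qT}$.
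\end{proof}

\begin{lemma}\label{lem:subg}
If $Y$ is a real random variable with $\|Y\|_{(1)}\le s$, then $\E[e^{\lambda(Y-\E Y)}]\le e^{5\lambda^2s^2/2}$ for all $\lambda\in\R$.
\end{lemma}

\begin{proof}
Take $s=1$, so that $\E[e^{Y^2}]\le e$ and $|\E Y|\le1$. If $|\lambda|\le1$, the inequality $e^x\le x+e^{x^2}$ and Jensen's inequality give
$$\E[e^{\lambda Y}]\le\lambda\E Y+e^{\lambda^2}\le\exp\big(\lambda\E Y+e^{\lambda^2}-1\big)\le\exp\big(\lambda\E Y+2\lambda^2\big).$$
If $|\lambda|\ge1$, then $\lambda(Y-\E Y)\le Y^2+\lambda^2/4+|\lambda|$. Hence $\E[e^{\lambda(Y-\E Y)}]\le e^{1+\lambda^2/4+|\lambda|}\le e^{9\lambda^2/4}$.
\end{proof}

\end{document}
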